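\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\abs}[1]{\vert#1\vert}
\newcommand{\pair}[2]{\langle#1,#2\rangle}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\diverg}{\operatorname{div}}

\title[A pressure-free proof of energy rigidity]{A pressure-free proof of energy rigidity for the 2D anisotropic Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
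Demmel and Wiedemann showed that, for the planar Navier--Stokes equations with only horizontal viscosity, every weak solution in the energy class is continuous in $L^2$ and satisfies the energy equality. We give a short proof that needs no estimate on the pressure. We average the velocity along vertical segments, truncate each component, and test with the Leray projection of the result. The average reduces the commutator estimate to the product rule for difference quotients. The truncation has small divergence, so the projection changes it only slightly. Weak-strong uniqueness follows from the same estimates.
\end{abstract}

\maketitle

\section{Introduction}
Let $0<T<\infty$ and write $\partial_i=\partial_{x_i}$. This note concerns the system
\begin{equation}\label{ans}
\left\{
\begin{aligned}
&\partial_tu+\diverg(u\otimes u)+\nabla p=\partial_1^2u,\\
&\diverg u=0
\end{aligned}\right.
\end{equation}
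for a velocity $u$ and a pressure $p$ on $(0,T)\times\R^2$. Viscosity that acts only horizontally comes from models of geophysical flows; see Chemin, Desjardins, Gallagher and Grenier \cite{cdgg}. In the plane, Liang, Zhang and Zhu \cite{lzz} proved global well-posedness for data with $u_0,\partial_2u_0\in L^2(\R^2)$.

Smooth, decaying solutions obey the balance
\begin{equation}\label{energy}
\norm{u(t)}_{L^2(\R^2)}^2+2\int_s^t\norm{\partial_1u}_{L^2(\R^2)}^2\,d\tau=\norm{u(s)}_{L^2(\R^2)}^2,\qquad 0\leq s<t\leq T.
\end{equation}
Following \cite{dw}, we ask of a weak solution only that the quantities in \eqref{energy} be bounded.

\begin{defn}\label{def-weak}
A \emph{weak solution} of \eqref{ans} is a field $u\in L^\infty(0,T;L^2(\R^2))$ with $\partial_1u\in L^2(0,T;L^2(\R^2))$, such that $\diverg u(t)=0$ in distributions for almost every $t$, and
\begin{equation}\label{weak-form}
\int_0^T\int_{\R^2}u\cdot\partial_t\phi+(u\otimes u):\nabla\phi-\partial_1u\cdot\partial_1\phi\,dx\,dt=0
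\end{equation}
for all $\phi\in C_c^\infty((0,T)\times\R^2;\R^2)$ with $\diverg\phi=0$.
\end{defn}

Without viscosity, weak solutions of finite energy can violate the energy balance \cite{scheffer}. Demmel and Wiedemann discovered that viscosity in one direction rules this out.

\begin{thm}[Energy rigidity, \cite{dw}]\label{thm-rigidity}
Every weak solution of \eqref{ans} agrees for almost every time with exactly one element of $C([0,T];L^2(\R^2))$. This representative satisfies \eqref{energy} for all $0\leq s<t\leq T$.
\end{thm}

Our purpose is to give a simpler proof. The obstacle is that $\partial_2u_1$ is not controlled, so $u$ is not an admissible test function. The argument in \cite{dw} has four parts: a directional Riesz-transform estimate, which puts the pressure in $L^2$; an energy balance for $u_2$; a commutator estimate of DiPerna--Lions type; and a renormalized balance for $u_1$. We know of no other proof. Tan and Wu \cite{tan-wu} deduce the half-plane case from Theorem \ref{thm-rigidity} by reflection. Liang \cite{liang}, and in three dimensions Ye, Wei and Wang \cite{yww}, prove energy equalities under further hypotheses, such as integrability of $\abs{u}^4$ in space-time.

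The second theorem of \cite{dw} is a consequence of the first. We include its proof, which requires no further estimate.

\begin{thm}[Weak-strong uniqueness, \cite{dw}]\label{thm-uniqueness}
Suppose that $u$ and $U$ are weak solutions of \eqref{ans} with $u(0)=U(0)$, and that $\partial_2U_1\in L^2(0,T;L^2(\R^2))$. Then $u(t)=U(t)$ for all $t\in[0,T]$.
\end{thm}

\subsection{Proof strategy}
Let $u^h$ be the average of $u$ over vertical segments of length $h$. Let $w$ be the field obtained by truncating each component of $u^h$ at the levels $\pm R$. We test the averaged equation with the Leray projection of $w$. This produces two errors.

The first is the commutator between transport and averaging. The vertical derivative of a vertical average is a difference quotient, so the discrete product rule gives this commutator explicitly. It visibly tends to zero in $L^1$, and it is paired with the bounded field $w$.

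The second error comes from the gradient part of $w$, whose derivatives are controlled by $\diverg w$. The main observation is that, for a componentwise truncation,
\begin{equation}\label{key}
\diverg w=\bigl(\one_{\{\abs{u_1^h}<R\}}-\one_{\{\abs{u_2^h}<R\}}\bigr)\,\partial_1u_1^h .
\end{equation}
The missing derivative $\partial_2u_1$ does not occur here, and the right-hand side tends to zero in $L^2$. The usual Ladyzhenskaya bound for the nonlinearity then disposes of this error. Thus the pressure is never constructed, both components are treated together, and $h\to0$ and $R\to\infty$ are taken as a single limit.

From \cite{dw} we keep the use of $\partial_2u_2=-\partial_1u_1$ to control $u_2u$, and the idea of pairing a commutator that is small in $L^1$ with a bounded function of the velocity. That idea goes back to DiPerna and Lions \cite{diperna-lions}. Bounded truncations with a corrected divergence are known from the existence theory of non-Newtonian fluids; see Frehse, M\'alek and Steinhauer \cite{fms}. Regularization in the inviscid variable alone is used, in Fourier form, in \cite{cdgg,liang}, and the averages below are the classical ones of Steklov. No result of \cite{dw} is used. Two standard lemmas are proved in Appendix \ref{appendix}.

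\subsection*{Declaration of AI use}
This note, including its proofs, was written by an AI system.

\section{Preliminaries}
We write $\norm{\cdot}$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(\R^2)$, and $\pair{\cdot}{\cdot}$ for the pairing of $H^{-1}(\R^2)$ with $H^1(\R^2)$. We abbreviate $L^p(0,T;L^q(\R^2))$ to $L^p_tL^q_x$, and similarly for Sobolev spaces. Constants $C$ are absolute, while $C_u$ may depend on $\norm{u}_{L^\infty_tL^2_x}$ and $\norm{\partial_1u}_{L^2_tL^2_x}$.

Let $\QQ$ be the Fourier multiplier with symbol $\xi\otimes\xi/\abs{\xi}^2$, so that $\PP=I-\QQ$ is the Leray projection. By Plancherel's theorem,
\begin{equation}\label{projection}
\norm{\QQ\phi}\leq\norm{\phi},\qquad\norm{\nabla\QQ\phi}=\norm{\diverg\phi}\qquad\text{for }\phi\in H^1_x.
\end{equation}
Let $X$ be the space of divergence-free $v\in L^2_x$ with $\partial_1v\in L^2_x$, normed by $\norm{v}+\norm{\partial_1v}$. For $v\in X$, set $B(v)=\diverg(v\otimes v)$.

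\begin{lem}\label{lem-B}
If $v\in X$, then $B(v)\in H^{-1}_x$, and for all $\phi\in H^1_x$,
\begin{equation}\label{B-bound}
\abs{\pair{B(v)}{\phi}}\leq C\norm{v}^{1/2}\norm{\partial_1v}^{3/2}\norm{\phi}^{1/2}\norm{\partial_2\phi}^{1/2}+C\norm{v}\norm{\partial_1v}\norm{\partial_2\phi}.
\end{equation}
\end{lem}
\begin{proof}
By density, we may take $\phi\in C_c^\infty$. Since $B(v)=\partial_1(v_1v)+\partial_2(v_2v)$ and $\abs{\partial_1(v_1v)}\leq2\abs{v}\abs{\partial_1v}$,
\[
\abs{\pair{B(v)}{\phi}}\leq2\norm{\partial_1v}\,\norm{\,\abs{v}\abs{\phi}\,}+\norm{\,\abs{v}\abs{v_2}\,}\,\norm{\partial_2\phi}.
\]
Apply Lemma \ref{lem-lady} to both products, and use $\partial_2v_2=-\partial_1v_1$.
\end{proof}

For a weak solution $u$ and $\phi\in L^\infty_tL^2_x\cap L^2_tH^1_x$, H\"older's inequality in time turns \eqref{B-bound} into
\begin{equation}\label{B-time}
\int_0^T\abs{\pair{B(u)}{\phi}}\,dt\leq C_u\Bigl(\norm{\phi}_{L^\infty_tL^2_x}^{1/2}\norm{\nabla\phi}_{L^2_tL^2_x}^{1/2}+\norm{\nabla\phi}_{L^2_tL^2_x}\Bigr).
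\end{equation}

\begin{lem}\label{lem-equation}
A weak solution $u$ has a weakly continuous representative $[0,T]\to L^2_x$, and
\begin{equation}\label{projected}
\partial_tu+\PP B(u)=\partial_1^2u\qquad\text{in }L^{4/3}_tH^{-1}_x.
\end{equation}
\end{lem}
\begin{proof}
By \eqref{B-bound}, $B(u)\in L^{4/3}_tH^{-1}_x$. Divergence-free test fields are dense among divergence-free $H^1_x$ fields: remove the frequencies near zero, and approximate the stream function in $H^2_x$. Hence \eqref{weak-form} extends to $\theta(t)\PP\phi(x)$ with $\theta\in C_c^\infty(0,T)$ and $\phi\in H^1_x$. As $\PP u=u$, this gives \eqref{projected}. So $u$ has a representative in $C([0,T];H^{-1}_x)$. This representative is bounded in $L^2_x$, and therefore weakly continuous in $L^2_x$.
\end{proof}

From now on, $u$ denotes this representative of a weak solution.

\section{The vertical average}
For $h\neq0$, put
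\begin{equation}\label{average}
f^h(x)=\int_0^1f(x+\sigma he_2)\,d\sigma,\qquad\text{so that}\qquad\partial_2f^h=\frac{f(\cdot+he_2)-f}{h}.
\end{equation}
The map $f\mapsto f^h$ commutes with derivatives and with $\PP$, and its adjoint is $f\mapsto f^{-h}$. For $1\leq q<\infty$, it is a contraction on $L^q$ and tends strongly to the identity as $h\to0$. Below we take $h>0$. Averaging \eqref{projected} gives
\begin{equation}\label{averaged}
\partial_tu^h+\PP B(u)^h=\partial_1^2u^h.
\end{equation}

\begin{lem}\label{lem-regularity}
We have $u^h\in L^2_tH^1_x$ and $\partial_tu^h\in L^2_tH^{-1}_x$.
\end{lem}
\begin{proof}
The first claim is clear from \eqref{average}. For $\phi\in C_c^\infty$ we have $\norm{\partial_2\nabla\phi^{-h}}\leq2h^{-1}\norm{\nabla\phi}$, so Lemma \ref{lem-lady} gives
\begin{equation}\label{Bh-bound}
\abs{\pair{B(u)^h}{\phi}}\leq\norm{u}\,\norm{\,\abs{u}\abs{\nabla\phi^{-h}}\,}\leq Ch^{-1/2}\norm{u}^{3/2}\norm{\partial_1u}^{1/2}\norm{\nabla\phi}.
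\end{equation}
Thus $B(u)^h\in L^2_tH^{-1}_x$, and the second claim follows from \eqref{averaged}.
\end{proof}

\begin{lem}[The commutator]\label{lem-commutator}
As $h\to0$, the field $r_h:=B(u)^h-u\cdot\nabla u^h$ tends to zero in $L^1_tL^1_x$.
\end{lem}
\begin{proof}
By \eqref{average}, the product rule for difference quotients and incompressibility,
\[
\partial_2\bigl[(u_2u)^h\bigr]=u_2\,\partial_2u^h+(\partial_2u_2^h)\,u(\cdot+he_2)=u_2\,\partial_2u^h-(\partial_1u_1^h)\,u(\cdot+he_2).
\]
Therefore
\[
r_h=\bigl(\partial_1(u_1u)\bigr)^h-u_1\,\partial_1u^h-(\partial_1u_1^h)\,u(\cdot+he_2).
\]
Since $u,\partial_1u\in L^2_tL^2_x$, each term converges in $L^1_tL^1_x$. The limit is $\partial_1(u_1u)-u_1\partial_1u-(\partial_1u_1)u=0$.
\end{proof}

\section{The truncated energy}
For $R>0$ and $z\in\R$, let $\beta_R(z)=\frac12z^2-\frac12(\abs{z}-R)_+^2$, so that $\beta_R'(z)=\max\{-R,\min\{z,R\}\}$. For a vector field $v\in L^2_x$, define
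\begin{equation}\label{truncation}
\begin{aligned}
[v]_R&=\bigl(\beta_R'(v_1),\beta_R'(v_2)\bigr),\\
E_R(v)&=\int_{\R^2}\beta_R(v_1)+\beta_R(v_2)\,dx=\tfrac12\norm{v}^2-\tfrac12\norm{v-[v]_R}^2.
\end{aligned}
\end{equation}
Thus $[v]_R(x)$ is the point of the square $[-R,R]^2$ nearest to $v(x)$. If $v\in H^1_x$, then $[v]_R\in H^1_x$ and $\partial_j\beta_R'(v_i)=\one_{\{\abs{v_i}<R\}}\partial_jv_i$.

\begin{prop}\label{prop-balance}
Let $h,R>0$, $w=[u^h]_R$ and $\delta=\norm{\diverg w}_{L^2_tL^2_x}$. For all $0\leq s<t\leq T$,
\begin{equation}\label{balance}
\Bigl|E_R(u^h(t))-E_R(u^h(s))+\int_s^t(\partial_1u^h,\partial_1w)\,d\tau\Bigr|\leq2R\norm{r_h}_{L^1_tL^1_x}+C_u\bigl(\delta^{1/2}+\delta\bigr).
\end{equation}
\end{prop}
\begin{proof}
By Lemma \ref{lem-regularity}, the chain rule of Lemma \ref{lem-chain} applies to $u^h$. Inserting \eqref{averaged} and $\PP=I-\QQ$, we see that the expression inside the absolute value equals
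\begin{equation}\label{two-errors}
-\int_s^t\pair{B(u)^h}{w}\,d\tau+\int_s^t\pair{B(u)}{(\QQ w)^{-h}}\,d\tau.
\end{equation}

For almost every time, $B(u)^h=u\cdot\nabla u^h+r_h$ lies in $L^1_x\cap H^{-1}_x$, and $w\in L^\infty_x\cap H^1_x$. The first pairing is therefore a Lebesgue integral, as one sees by mollifying and cutting off $w$. Hence
\[
\pair{B(u)^h}{w}=\int_{\R^2}u\cdot\nabla\bigl(\beta_R(u_1^h)+\beta_R(u_2^h)\bigr)\,dx+\int_{\R^2}r_h\cdot w\,dx.
\]
The first integral vanishes, because $u\in L^2_x$ is divergence-free and $\beta_R(u_i^h)\in H^1_x$. Since $\abs{w}\leq2R$, the first term of \eqref{two-errors} is at most $2R\norm{r_h}_{L^1_tL^1_x}$ in absolute value.

For the second term, let $\phi=(\QQ w)^{-h}$. By \eqref{projection}, $\norm{\phi}\leq\norm{w}\leq\norm{u}$ and $\norm{\nabla\phi}\leq\norm{\diverg w}$. So \eqref{B-time} bounds this term by $C_u(\delta^{1/2}+\delta)$.
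\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-rigidity}]
Choose $R=(h+\norm{r_h}_{L^1_tL^1_x})^{-1/2}$ in Proposition \ref{prop-balance}, and let $h\to0$. By Lemma \ref{lem-commutator},
\[
R\to\infty\qquad\text{and}\qquad R\norm{r_h}_{L^1_tL^1_x}\to0.
\]
Let $A_h\subset(0,T)\times\R^2$ be the set where $\abs{u^h}\geq R$. Its measure is at most $R^{-2}\norm{u}_{L^2_tL^2_x}^2$, which tends to zero. Consequently
\[
\norm{\one_{A_h}\partial_1u^h}_{L^2_tL^2_x}\leq\norm{\partial_1u^h-\partial_1u}_{L^2_tL^2_x}+\norm{\one_{A_h}\partial_1u}_{L^2_tL^2_x}\to0.
\]
The formula for the derivatives of $w$, together with $\partial_2u_2^h=-\partial_1u_1^h$, gives \eqref{key} and
\[
\abs{\diverg w}\leq\one_{A_h}\abs{\partial_1u^h},\qquad\abs{\partial_1w-\partial_1u^h}\leq\one_{A_h}\abs{\partial_1u^h}.
\]
Thus $\delta\to0$, and $\partial_1w\to\partial_1u$ in $L^2_tL^2_x$. So the right-hand side of \eqref{balance} tends to zero, and the integral on its left tends to $\int_s^t\norm{\partial_1u}^2\,d\tau$.

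At every time $t\in[0,T]$ we have $u^h(t)\to u(t)$ in $L^2_x$. By the nearest-point property and dominated convergence,
\[
\norm{u^h(t)-[u^h(t)]_R}\leq\norm{u^h(t)-[u(t)]_R}\leq\norm{u^h(t)-u(t)}+\norm{u(t)-[u(t)]_R}\to0.
\]
Hence $E_R(u^h(t))\to\frac12\norm{u(t)}^2$ by \eqref{truncation}, and \eqref{balance} yields \eqref{energy} for all $0\leq s<t\leq T$.

In particular, $t\mapsto\norm{u(t)}$ is continuous. As $u$ is weakly continuous, it belongs to $C([0,T];L^2_x)$. There is only one continuous representative, since a set of full measure is dense in $[0,T]$.
\end{proof}

\begin{rem}
The pressure bound of \cite{dw} was not needed, but it can be recovered from the estimates above. At a time when $0\neq u\in X$, take $h=\norm{u}/\norm{\partial_1u}$ and split $\phi=\phi^{-h}+(\phi-\phi^{-h})$. Use \eqref{Bh-bound} for the first part. For the second, use \eqref{B-bound} and $\norm{\phi-\phi^{-h}}\leq h\norm{\partial_2\phi}$. This gives $\abs{\pair{B(u)}{\phi}}\leq C\norm{u}\norm{\partial_1u}\norm{\nabla\phi}$. By \eqref{projection}, then,
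\[
\abs{\pair{\QQ B(u)}{\phi}}\leq C\norm{u}\norm{\partial_1u}\norm{\diverg\phi}.
\]
The Riesz representation theorem now gives $\QQ B(u)=-\nabla p$ with $\norm{p}\leq C\norm{u}\norm{\partial_1u}$.
\end{rem}

\section{Weak-strong uniqueness}
This section follows the comparison argument of \cite{dw}.

\begin{proof}[Proof of Theorem \ref{thm-uniqueness}]
The hypothesis gives $U\in L^2_tH^1_x$. Put $Jf=(f^h)^{-h}$. Apply Lemma \ref{lem-chain} with $R=\infty$ to $u^h\pm U^h$, subtract, and insert \eqref{averaged}. Since $u^h$ and $U^h$ are divergence-free, we get
\[
(u^h,U^h)\Big|_0^t+2\int_0^t(\partial_1u^h,\partial_1U^h)\,d\tau=-\int_0^t\Bigl(\pair{B(u)}{JU}+\int_{\R^2}(U\cdot\nabla U)\cdot Ju\,dx\Bigr)d\tau.
\]
Let $h\to0$. The first term on the right converges by \eqref{B-time} with $\phi=JU-U$. The second converges because Lemma \ref{lem-lady} and H\"older's inequality give
\[
\int_0^T\norm{\nabla U}\,\norm{\,\abs{Ju-u}\abs{U}\,}\,dt\leq C\norm{u}_{L^\infty_tL^2_x}^{1/2}\norm{U}_{L^\infty_tL^2_x}^{1/2}\norm{\nabla U}_{L^2_tL^2_x}^{3/2}\norm{\partial_1(Ju-u)}_{L^2_tL^2_x}^{1/2}\to0.
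\]

Next, for $v\in X$ and divergence-free $V\in H^1_x$,
\[
\pair{B(v)}{V}+\int_{\R^2}(V\cdot\nabla V)\cdot v\,dx=\pair{B(v-V)}{V}.
\]
If $v\in H^1_x$, this follows by expanding the right-hand side and integrating by parts. It extends to all $v\in X$, because $v^h\to v$ in $X$ and both sides are continuous on $X$ by Lemmas \ref{lem-B} and \ref{lem-lady}.

Set $z=u-U$, so that $z(0)=0$. Combining these two identities with \eqref{energy} for $u$ and for $U$, we obtain
\[
\tfrac12\norm{z(t)}^2+\int_0^t\norm{\partial_1z}^2\,d\tau=\int_0^t\pair{B(z)}{U}\,d\tau.
\]
By \eqref{B-bound} and Young's inequality,
\[
\abs{\pair{B(z)}{U}}\leq\norm{\partial_1z}^2+C\bigl(1+\norm{U}^2\bigr)\norm{\partial_2U}^2\norm{z}^2.
\]
The coefficient of $\norm{z}^2$ is integrable in time, so Gr\"onwall's lemma gives $z=0$.
\end{proof}

\appendix
\section{Two standard lemmas}\label{appendix}
The first lemma is the anisotropic form of Ladyzhenskaya's inequality; compare Cao and Wu \cite[Lemma 1]{cao-wu}.

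\begin{lem}\label{lem-lady}
Let $f,g$ be scalar-, vector- or matrix-valued, with $f,\partial_1f,g,\partial_2g\in L^2_x$. Then
\[
\norm{\,\abs{f}\abs{g}\,}^2\leq4\norm{f}\norm{\partial_1f}\norm{g}\norm{\partial_2g}.
\]
\end{lem}
\begin{proof}
For almost every $x$, the fundamental theorem of calculus gives
\[
\abs{f(x)}^2\leq2\int_\R(\abs{f}\abs{\partial_1f})(y,x_2)\,dy,\qquad\abs{g(x)}^2\leq2\int_\R(\abs{g}\abs{\partial_2g})(x_1,y)\,dy.
\]
Multiply, integrate over $\R^2$, and use the Cauchy--Schwarz inequality.
\end{proof}

The second is the usual chain rule in time. We use the notation \eqref{truncation}, with $[v]_\infty=v$ and $E_\infty(v)=\frac12\norm{v}^2$.

\begin{lem}\label{lem-chain}
Let $0<R\leq\infty$. Let $v:[0,T]\to L^2_x$ be weakly continuous, with $v\in L^2_tH^1_x$ and $\partial_tv\in L^2_tH^{-1}_x$. Then, for all $0\leq s<t\leq T$,
\[
E_R(v(t))-E_R(v(s))=\int_s^t\pair{\partial_tv}{[v]_R}\,d\tau.
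\]
\end{lem}
\begin{proof}
Truncation is $1$-Lipschitz and fixes $0$, so $E_R$ is of class $C^1$ on $L^2_x$, with gradient $v\mapsto[v]_R$. The formula therefore holds for the spatial mollifications $v_\eps\in W^{1,2}(0,T;L^2_x)$. As $\eps\to0$, we have $v_\eps(t)\to v(t)$ in $L^2_x$ for every $t$, and $\partial_tv_\eps\to\partial_tv$ in $L^2_tH^{-1}_x$. The fields $[v_\eps]_R$ are bounded in $L^2_tH^1_x$ and tend to $[v]_R$ in $L^2_tL^2_x$, hence weakly in $L^2_tH^1_x$. So both sides pass to the limit.
\end{proof}

\end{document}
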